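\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}

\title{Frobenius splittings yield free Campana curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lehmann and Tanimoto that weak Fano orbifolds carry relatively $r$-free Campana curves. The key inequality comes from one explicit rational function built from a Frobenius splitting. The proof needs no auxiliary log Fano variety and no minimal model program, and it does not assume the existence of free curves on klt log Fano varieties.
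\end{abstract}

\maketitle

\section{Introduction}

The ground field $\mathbf k$ is algebraically closed of characteristic $0$. The orbifolds of Campana \cite{Cam04} record multiplicities along a divisor, and curves on them are required to respect these multiplicities.

\begin{defi}
Let $X$ be a normal projective variety of dimension $n\geq 1$, let $D=\sum_i D_i$ be a sum of distinct prime divisors, and let $m_i\geq 1$ be integers. Put
\[
D_\epsilon=\sum_i\Bigl(1-\frac1{m_i}\Bigr)D_i .
\]
The pair $(X,D_\epsilon)$ is a {\it weak Fano orbifold} if it is klt and $-(K_X+D_\epsilon)$ is big and nef.
\end{defi}

Campana conjectured that Fano orbifolds are connected by rational curves meeting each $D_i$ to order at least $m_i$. Lehmann and Tanimoto proved a version for curves of higher genus \cite[Theorems 1.3 and 4.1]{LT26}. Our purpose is to give a simpler proof of it. The terminology is recalled in Section~\ref{sec:background}.

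\begin{theo}\label{theo:main}
For every weak Fano orbifold $(X,D_\epsilon)$ there is a smooth projective curve $C$ with the following property. For each $r\geq 0$ there is a relatively $r$-free divisible Campana curve $s:C\to X$ in the log smooth locus of $(X,D)$. One can arrange that every contact of $s$ with $D_i$ has order exactly $m_i$.
\end{theo}

The proof in \cite{LT26} passes to a $\mathbb Q$-factorialization, builds a tower of $\mathbb P^1$-bundles and cyclic covers over it, and shows that the top of the tower is log Fano. The curves then come from the existence theorem of Jovinelly, Lehmann and Riedl \cite[Theorem 1.3]{JLR25}. That theorem in turn combines the positivity theorems of Ou \cite[Theorems 1.4 and 1.10]{Ou23} with three standard tools: algebraicity of positive foliations, restriction to complete intersection curves, and Mori's use of Frobenius. More recently, Chen and Tseng \cite{CT26} obtained rational curves over $\mathbb C$; see also Xu \cite{Xu26}. Their longer arguments use a jet construction, a relative minimal model program and smoothing of combs.

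We keep the three standard tools and apply them to the orbifold itself. The $\mathbb Q$-factorialization, the tower and Ou's theorems are all replaced by one inequality, which has a direct proof.

To state it, fix an ample divisor $H$ on $X$. For a prime divisor $P$ put $\deg P=P\cdot H^{n-1}$. Put $m_P=m_i$ if $P=D_i$, and $m_P=1$ otherwise. At a general point of $P$ take \'etale coordinates $x_1,\dots,x_n$ with $P=\{x_1=0\}$, and write $x_1=z^{m_P}$. We call $(z,x_2,\dots,x_n)$ the {\it orbifold chart} at $P$. If a nonzero rational differential form $\omega$ vanishes to order $a\in\mathbb Z$ along $z=0$ in this chart, we set $\ord_P\omega=a/m_P$. Finally, put $\deg\omega=\sum_P\ord_P\omega\cdot\deg P$.

\begin{theo}\label{theo:forms}
Let $(X,D_\epsilon)$ be a weak Fano orbifold, and let $t_1,\dots,t_\ell\in\mathbf k(X)$ be algebraically independent, with $\ell\geq1$. Then the form
\[
\dlog t=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_\ell}{t_\ell}
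\]
has negative degree.
\end{theo}

For $\ell=n$ this says only that $(K_X+D_\epsilon)\cdot H^{n-1}<0$. In general we reduce modulo $p$, where Schwede and Smith \cite{SS10} provide a splitting $\phi$ of the $q$-th power Frobenius, and we consider
\[
G=\sum_{I\in\{0,\dots,q-1\}^\ell}\frac{\phi(t^I)}{t^I}.
\]
This rational function is nonzero, and its order along each $P$ is at least $(q-1)\ord_P(\dlog t)$, with strict inequality for some $P$. Theorem~\ref{theo:forms} follows because principal divisors have degree $0$.

For $\ell=n$ the function $G$ is the classical expression of a splitting as a section of $(1-q)K_X$ \cite[Section 1.3]{BK05}. Using fewer variables is in the spirit of the canonical bundle formula of Das and Schwede \cite{DS17}. The inequality itself is close to \cite[Theorem 1.10]{Ou23} and, for log smooth pairs, to \cite[Theorem 10.1]{Cam16}. Our contribution is its proof and the resulting shortcut.

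The other two steps adapt known arguments. The passage from Theorem~\ref{theo:forms} to positive slopes follows \cite{CP19,Cam16,Ou23}. The passage from positive curves to free curves is that of \cite[Section 3.1]{JLR25}, carried out on a root stack. Root stacks are used in the same way to control contact orders in \cite{CT26,Xu26}.

\begin{rema}
We use the weak Fano hypothesis only to find $\Delta\geq D_\epsilon$ such that $(X,\Delta)$ is klt log Fano. Taking $D=0$, we therefore also reprove the klt case of \cite[Theorem 1.3]{JLR25}. Since our curves are divisible, the application to orbifold fundamental groups in \cite[Section 5]{LT26} goes through unchanged. We do not treat the separate conditional statement on rational curves \cite[Theorem 1.9]{LT26}.
\end{rema}

\section{Background}\label{sec:background}

We write $K=\mathbf k(X)$, and $v_P$ for the valuation of a prime divisor $P$. The smallest and largest Harder--Narasimhan slopes of a torsion-free sheaf on a polarized normal projective variety are denoted by $\mu^{\min}$ and $\mu^{\max}$. They do not change if the sheaf is modified in codimension $2$.

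\subsection{Relatively free Campana curves}

We spell out the definitions of \cite[Section 2]{LT26} and \cite[Section 2.2.2]{CLT26} without log schemes.

\begin{defi}
Let $s:C\to X$ be a morphism from a smooth projective curve of genus $g$, with image in the log smooth locus of $(X,D)$ and not contained in $D$. It is a {\it Campana curve} if, for all $i$, the nonzero coefficients of $s^*D_i$ are at least $m_i$. It is {\it divisible} if they are multiples of $m_i$.

Put $\Sigma=s^{-1}(D)_{\mathrm{red}}$. The log normal bundle of the graph of $s$ is
\[
N_{\widetilde s}=\operatorname{coker}\bigl(T_C(-\Sigma)\longrightarrow s^*T_X(-\log D)\oplus T_C\bigr).
\]
The curve is {\it relatively $r$-free} if $\mu^{\min}(N_{\widetilde s})\geq 2g+r$.
\end{defi}

\subsection{The root stack}

Let $U\subset X$ be the complement of the singular loci of $X$ and $D$. Then $X\setminus U$ has codimension at least $2$. Let $\cU\to U$ be the stack obtained by taking the $m_i$-th root of each $D_i$ \cite{Cad07}. It is a smooth separated Deligne--Mumford stack, and the orbifold charts are \'etale charts for it. The reduced preimage $\cD$ of $D$ is the smooth divisor $z=0$.

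Let $f:V\to U$ be a morphism from a smooth variety with image not contained in $D$. If each $\frac1{m_i}f^*D_i$ is integral, then $f$ lifts to $\rho:V\to\cU$. The bundle $\rho^*T_\cU$ is the subsheaf of $f^*T_U$ generated near $f^{-1}(D_i)$ by
\begin{equation}\label{eq:frame}
z^{m_i-1}\partial_{x_1},\ \partial_{x_2},\ \dots,\ \partial_{x_n},
\end{equation}
where $z$ is a local equation of $\frac1{m_i}f^*D_i$.

Suppose that $\cU$ and a smooth projective curve $C$ are spread out smoothly over a finitely generated ring $A$ in which the $m_i$ are invertible. Morphisms $\sigma:C\to\cU$ form a Deligne--Mumford stack locally of finite presentation over $A$ \cite[Theorem 1.1]{Ols06}. Local infinitesimal liftings of $\sigma$ form a torsor under $\sigma^*T_\cU$. Hence this stack has relative tangent space $H^0(\sigma^*T_\cU)$ at $\sigma$, and it is smooth over $A$ wherever $H^1(\sigma^*T_\cU)=0$.

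\subsection{Splittings, slopes and foliations}

We quote three results. Only the first involves a Fano hypothesis.

\begin{theo}[{\cite[Definition 3.1 and Theorem 5.1]{SS10}}]\label{theo:SS}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ ample, spread out over a finitely generated subring $A\subset\mathbf k$. Let $(X',\Delta')$ be the fiber over a general closed point of $\Spec A$, of characteristic $p$. For every effective Weil divisor $B$ on $X'$ there is $q=p^e>1$ such that
\[
\cO_{X'}\longrightarrow F^e_*\cO_{X'}\bigl(\lceil(q-1)\Delta'\rceil+B\bigr)
\]
splits as a map of $\cO_{X'}$-modules.
\end{theo}

\begin{theo}[{\cite[Theorems 3.1.4 and 7.1.1]{HL10}, \cite[Theorem 2.4]{Har71}}]\label{theo:slopes}
Let $\cE$ be a torsion-free sheaf with $\mu^{\min}(\cE)>0$ on a polarized normal projective variety over $\mathbf k$. Then:
\begin{enumerate}
\item $\cE\otimes\cE$ modulo torsion also has $\mu^{\min}>0$;
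\item the restriction of $\cE$ to a general complete intersection curve of sufficiently large degree is an ample vector bundle.
\end{enumerate}
\end{theo}

\begin{theo}[{\cite{Bos01,BM16}; see \cite[Theorem 1.1]{CP19}}]\label{theo:BM}
Let $X$ be a polarized normal projective variety over $\mathbf k$. Let $\cF\subset T_X$ be a saturated subsheaf of corank $\ell$, closed under the Lie bracket, with $\mu^{\min}(\cF)>0$. Then $\cF$ is generically the common kernel of $dt_1,\dots,dt_\ell$ for some algebraically independent $t_1,\dots,t_\ell\in K$.
\end{theo}

In \cite{CP19} the variety is smooth and complex, and slopes are taken against a movable class. The version above follows by applying it to a resolution and the pullback of $H^{n-1}$, and using the Lefschetz principle.

\section{Construction of a positive curve}

We begin with the two properties of the function $G$ that we need.

\begin{lemm}\label{lemm:G}
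Let $L$ be a function field over a perfect field $\kappa$ of characteristic $p$, let $q=p^e$, and let $\phi:L\to L^q$ be an $L^q$-linear map with $\phi(1)=1$. For a tuple $u=(u_1,\dots,u_\ell)$ in $L^\times$ put
\[
G(u)=\sum_{I\in\{0,\dots,q-1\}^\ell}\frac{\phi(u^I)}{u^I}.
\]
Let $t$ be such a tuple with $\dlog t\neq0$. Then:
\begin{enumerate}
\item $G(t)\neq0$;
\item if all $u_j$ lie in $\kappa(t)$ and $\dlog u=J\dlog t$ with $J\ne0$, then $G(u)=J^{q-1}G(t)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The $dt_i$ are linearly independent, so the $t_i$ are part of a $p$-basis of $L$. Thus the monomials $t^{-I}$ in $G(t)$ are linearly independent over $L^q$. Their coefficients lie in $L^q$, and the coefficient for $I=0$ is $1$.

(2) View $R=L\otimes_{L^q}L$ as an $L$-algebra through the left factor. For $f\in L^\times$ put $\xi(f)=f^{-1}\otimes f-1$. Then
\[
\xi(f)^q=0,\qquad \xi(f)^{q-1}=\sum_{i=0}^{q-1}f^{-i}\otimes f^i .
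\]
So the $L$-linear map $\Phi:R\to L$, $a\otimes b\mapsto a\phi(b)$, sends $\prod_j\xi(u_j)^{q-1}$ to $G(u)$.

Put $\xi_i=\xi(t_i)$ and $\mathfrak m=(\xi_1,\dots,\xi_\ell)$. Since $1\otimes t_i=t_i(1+\xi_i)$, Taylor's formula gives
\[
\xi(u_j)\equiv\sum_i a_{ij}\xi_i \pmod{\mathfrak m^2},\qquad a_{ij}=\frac{t_i}{u_j}\frac{\partial u_j}{\partial t_i},
\]
and $\det(a_{ij})=J$. As $\mathfrak m^{\ell(q-1)+1}=0$, we obtain
\[
\prod_j\xi(u_j)^{q-1}=\prod_j\Bigl(\sum_ia_{ij}\xi_i\Bigr)^{q-1}=J^{q-1}\prod_i\xi_i^{q-1}.
\]
For the second equality, note that $\mathrm{GL}_\ell$ acts on the one-dimensional top graded piece of $L[y_1,\dots,y_\ell]/(y_1^q,\dots,y_\ell^q)$ by a power of the determinant. Scalar matrices show that the exponent is $q-1$. Now apply $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:forms}]
Put $a_P=\ord_P(\dlog t)$. Let $S$ be the finite set of prime divisors $P$ such that $a_P\neq0$ or some $v_P(t_i)\neq0$. It is nonempty because $t_1$ is nonconstant.

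\smallskip\noindent
{\it Step 1: a tuple adapted to each $P\in S$.}
The valuation $v_P$ is nontrivial on $\mathbf k(t)$. Otherwise the $t_i$ would be units restricting to algebraically independent functions on $P$. Then $\dlog t$ would restrict to a nonzero form on $P$, giving $a_P=0$ and $P\notin S$.

The residue field of $v_P|_{\mathbf k(t)}$ has transcendence degree at least $(n-1)-(n-\ell)=\ell-1$. So there is a tuple $u_P=(u_1,\dots,u_\ell)$ in $\mathbf k(t)^\times$ such that $v_P(u_1)\neq0$ and $u_2,\dots,u_\ell$ restrict to algebraically independent functions on $P$. In the orbifold chart, $\dlog u_P$ has a logarithmic pole along $z=0$ with nonzero residue. Thus $\ord_P(\dlog u_P)=-1/m_P$. Writing $\dlog u_P=J_P\dlog t$, we get
\begin{equation}\label{eq:order}
a_P=-\frac1{m_P}-v_P(J_P).
\end{equation}

\smallskip\noindent
{\it Step 2: the splitting.}
By Kodaira's lemma there is $\Delta\geq D_\epsilon$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample. Spread out the finitely many objects chosen so far and pass to a general closed fiber, keeping the same notation and the same numbers $a_P$. The variety $X$ stays normal and integral. The members of $S$ stay distinct prime divisors with the same degrees, and they still include all zeros and poles of the $t_i$. The relations $\dlog u_P=J_P\dlog t\neq0$ and \eqref{eq:order} persist.

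Apply Theorem~\ref{theo:SS} with $B=\sum_{P\in S}P$, and raise the values of the splitting to the $q$-th power. This gives a $K^q$-linear map $\phi:K\to K^q$ with $\phi(1)=1$ such that, for every prime divisor $P$,
\begin{equation}\label{eq:regular}
v_P(f)\geq-c_P\quad\Longrightarrow\quad v_P(\phi(f))\geq0 .
\end{equation}
Here $c_P\geq0$ is the coefficient of $P$ in $\lceil(q-1)\Delta\rceil+B$. For $P\in S$ we have $c_P>(q-1)(1-1/m_P)$.

The ratio $\phi(f)/f$ is unchanged when $f$ is multiplied by a nonzero $q$-th power. To estimate it at $P$ we may therefore assume $-c_P\leq v_P(f)\leq q-1-c_P$. Then \eqref{eq:regular} gives, for all $f\in K^\times$ and $P\in S$,
\begin{equation}\label{eq:ratio}
v_P\bigl(\phi(f)/f\bigr)\geq c_P-(q-1)>-\frac{q-1}{m_P}.
\end{equation}

\smallskip\noindent
{\it Step 3: the divisor of $G(t)$.}
By Lemma~\ref{lemm:G}(1), $G(t)\neq0$. If $P\notin S$, the $t_i$ are units at $P$, so $v_P(G(t))\geq0$ by \eqref{eq:regular}. If $P\in S$, apply \eqref{eq:ratio} to each term of $G(u_P)$. With Lemma~\ref{lemm:G}(2) and \eqref{eq:order}, this gives
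\[
v_P(G(t))=v_P(G(u_P))-(q-1)v_P(J_P)>(q-1)a_P .
\]
Since $S$ is nonempty,
\[
0=\sum_Pv_P(G(t))\deg P>(q-1)\sum_{P\in S}a_P\deg P .
\]
The last sum is the degree of $\dlog t$.
\end{proof}

We return to characteristic $0$.

\begin{coro}\label{coro:ample}
For a weak Fano orbifold $(X,D_\epsilon)$, there are a smooth projective curve $C$ and a morphism $\sigma_0:C\to\cU$ such that $\sigma_0^*T_\cU$ is ample.
\end{coro}

\begin{proof}
Choose a finite Galois extension of $K$ containing, for each $i$, an $m_i$-th root of a uniformizer at $D_i$. Let $\pi:Y\to X$ be the normalization of $X$ in it, polarized by $\pi^*H$. Let $V$ be the smooth locus of $\pi^{-1}(U)$, so that $Y\setminus V$ has codimension at least $2$. Then $\pi|_V$ lifts to $\rho:V\to\cU$. Let $\cE$ be the reflexive extension of $\rho^*T_\cU$ to $Y$. A general complete intersection curve in $Y$ is smooth and lies in $V$. By Theorem~\ref{theo:slopes}(2), it suffices to prove $\mu^{\min}(\cE)>0$.

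Suppose not. Let $\cE^+\subsetneq\cE$ be the term of the Harder--Narasimhan filtration, possibly zero, which collects the positive slopes. Thus
\begin{equation}\label{eq:nonpositive}
\mu^{\max}(\cE/\cE^+)\leq0 .
\end{equation}
The Galois group preserves $\cE$ by \eqref{eq:frame}, and hence preserves $\cE^+$. So the generic fiber of $\cE^+$ descends to a subspace of the generic fiber of $T_X$, of codimension $\ell\geq1$. Let $\cF\subset T_X$ and $\cG\subset T_\cU$ be the saturated subsheaves that this subspace defines. Saturated subsheaves are subbundles in codimension $1$. Therefore, away from codimension $2$,
\[
\cE^+=\rho^*\cG\subset\pi^*\cF .
\]

We claim that $\cF$ is generically the common kernel of $dt_1,\dots,dt_\ell$ for some algebraically independent $t_i\in K$. If $\cF=0$, take a transcendence basis. Otherwise we check the hypotheses of Theorem~\ref{theo:BM}. The Lie bracket induces an $\cO_\cU$-linear map $\cG\otimes\cG\to T_\cU/\cG$. Its pullback $\cE^+\otimes\cE^+\to\cE/\cE^+$ vanishes by Theorem~\ref{theo:slopes}(1) and \eqref{eq:nonpositive}. So $\cF$ is closed under the bracket. If $\cQ$ is a nonzero torsion-free quotient of $\cF$, then $\cE^+\to\pi^*\cQ$ is generically surjective, so $\deg\cQ>0$. Thus $\mu^{\min}(\cF)>0$, and the claim follows.

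Now $\dlog t$ is a rational section of $\det(T_\cU/\cG)^\vee$, which in codimension $1$ is a line subbundle of $\Omega^\ell_\cU$. Pulling back to $Y$ and using Theorem~\ref{theo:forms}, we find
\[
\deg(\cE/\cE^+)=-\deg\pi\cdot\deg(\dlog t)>0 .
\]
This contradicts \eqref{eq:nonpositive}.
\end{proof}

\section{Existence of free Campana curves}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $\sigma_0:C\to\cU$ as in Corollary~\ref{coro:ample}, and let $g$ be the genus of $C$. This curve does not depend on $r$. Fix a point $c\in C$ and an integer $b\geq g+r+1$.

\smallskip\noindent
{\it Step 1: raising the slopes.}
Spread out $C$, $c$, $\cU$ and $\sigma_0$ over a finitely generated subring $A\subset\mathbf k$. In the stack of morphisms $\sigma:C\to\cU$ over $A$, let $\cM$ be the open substack defined by
\begin{equation}\label{eq:vanishing}
H^1\bigl(C,\sigma^*T_\cU(-bc)\bigr)=0 .
\end{equation}
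This condition implies $H^1(\sigma^*T_\cU)=0$, so $\cM$ is smooth over $A$.

We show that $\cM$ is nonempty. Take a general closed point of $\Spec A$, with finite residue field $\kappa$. The bundle $E=\sigma_0^*T_\cU$ is ample on $C_\kappa$. Hence there is $\delta>0$ such that $\cO_{\mathbb P(E)}(1)$ minus $\delta$ times a fiber is nef. For every finite map $h:C_\kappa\to C_\kappa$, each line bundle quotient of $h^*E$ then has degree at least $\delta\deg h$. Let $h$ be a power of the $\kappa$-linear Frobenius endomorphism with $\delta\deg h>2g-2+b$. Then there is no nonzero map $h^*E\to\Omega_{C_\kappa}(bc)$. By Serre duality, $\sigma_0\circ h$ satisfies \eqref{eq:vanishing}.

Smooth morphisms are open, so the image of $\cM$ contains the generic point of $\Spec A$. Thus $\cM_{\mathbf k}$ is nonempty. Let $M$ be a smooth variety with an \'etale map to $\cM_{\mathbf k}$, and let $\sigma\in M(\mathbf k)$. Every nonzero quotient bundle $\cQ$ of $\sigma^*T_\cU$ has $H^1(\cQ(-bc))=0$. By Riemann--Roch its slope is at least $b+g-1$. Therefore
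\begin{equation}\label{eq:slope}
\mu^{\min}(\sigma^*T_\cU)\geq2g+r .
\end{equation}

\smallskip\noindent
{\it Step 2: contact orders.}
By \eqref{eq:slope} the bundle $\sigma^*T_\cU$ is globally generated. Its space of sections is the tangent space of $M$ at $\sigma$, so the evaluation map $M\times C\to\cU$ is smooth. The preimage of $\cD$ is thus a smooth divisor, possibly empty. By generic smoothness, its fiber over a general $\sigma\in M$ is finite and reduced. In other words, a general $\sigma$ is transverse to $\cD$.

Fix such a $\sigma$, and let $s:C\to U$ be the induced map. Since $x_1=z^{m_i}$ along $D_i$, every contact of $s$ with $D_i$ has order exactly $m_i$. So $s$ is a divisible Campana curve.

\smallskip\noindent
{\it Step 3: the log normal bundle.}
Since $z\partial_z=m_ix_1\partial_{x_1}$, we have $s^*T_X(-\log D)=\sigma^*T_\cU(-\log\cD)$. Consider the map
\[
\sigma^*T_\cU(-\log\cD)\oplus T_C\longrightarrow\sigma^*T_\cU,\qquad(v,w)\longmapsto v-d\sigma(w).
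\]
By transversality it is surjective, and $d\sigma(w)$ is logarithmic exactly when $w$ vanishes on $\Sigma=s^{-1}(D)_{\mathrm{red}}$. Its kernel is therefore the image of $T_C(-\Sigma)$. Hence $N_{\widetilde s}\cong\sigma^*T_\cU$, and $s$ is relatively $r$-free by \eqref{eq:slope}.
\end{proof}

\begin{thebibliography}{Cam16}

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, {\it Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BM16]{BM16} F.~Bogomolov and M.~McQuillan, {\it Rational curves on foliated varieties}, in Foliation theory in algebraic geometry, Simons Symp., Springer, 2016, 21--51.

\bibitem[Bos01]{Bos01} J.-B.~Bost, {\it Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001).

\bibitem[Cad07]{Cad07} C.~Cadman, {\it Using stacks to impose tangency conditions on curves}, Amer. J. Math. 129 (2007).

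\bibitem[Cam04]{Cam04} F.~Campana, {\it Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004).

\bibitem[Cam16]{Cam16} F.~Campana, {\it Orbifold slope-rational connectedness}, arXiv:1607.07829.

\bibitem[CLT26]{CLT26} Q.~Chen, B.~Lehmann and S.~Tanimoto, {\it Campana rational connectedness and weak approximation}, arXiv:2406.04991.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, {\it Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[CT26]{CT26} J.-C.~Chen and H.-H.~Tseng, {\it klt weak log Fano orbifolds are Campana rationally connected}, arXiv:2611.15191.

\bibitem[DS17]{DS17} O.~Das and K.~Schwede, {\it The $F$-different and a canonical bundle formula}, arXiv:1508.07295.

\bibitem[Har71]{Har71} R.~Hartshorne, {\it Ample vector bundles on curves}, Nagoya Math. J. 43 (1971).

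\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[JLR25]{JLR25} E.~Jovinelly, B.~Lehmann and E.~Riedl, {\it Free curves and fundamental groups}, with an appendix by A.~J.~de Jong, arXiv:2510.27031.

\bibitem[LT26]{LT26} B.~Lehmann and S.~Tanimoto, {\it Fano orbifolds admit free Campana curves}, arXiv:2609.37513.

\bibitem[Ols06]{Ols06} M.~Olsson, {\it Hom-stacks and restriction of scalars}, Duke Math. J. 134 (2006).

\bibitem[Ou23]{Ou23} W.~Ou, {\it On generic nefness of tangent sheaves}, Math. Z. 304 (2023).

\bibitem[SS10]{SS10} K.~Schwede and K.~E.~Smith, {\it Globally $F$-regular and log Fano varieties}, Adv. Math. 224 (2010).

\bibitem[Xu26]{Xu26} Z.~Xu, {\it Free rational curves on singular Fano varieties}, arXiv:2611.30137.

\end{thebibliography}

\end{document}
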